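\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sine}{\operatorname{Sine}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{A compactness proof of convergence to the $\beta$ bead process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Najnudel and Vir\'ag proved that the Hermite $\beta$ corners process converges in the bulk to an explicit Markov chain of interlacing $\Sine_\beta$ processes. We give a short proof of this theorem, for all $\beta>0$ and at every point of the bulk. It uses no variance bound, local law or rigidity estimate for the finite ensembles. By compactness, the distant eigenvalues act through an affine function, and two steps of the Schur complement recursion determine this function. The invariance of $\Sine_\beta$ under the chain follows from the same argument.
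\end{abstract}

\section{Introduction}

The bead process of Boutillier \cite{Bou} is a determinantal point process on $\Z\times\R$, depending on a tilt parameter in $(-1,1)$. Each line carries a sine-kernel process and interlaces with the next one. Adler, Nordenstam and van Moerbeke \cite{ANVM} obtained it as the bulk limit of the GUE minor process of Johansson and Nordenstam \cite{JN}.

Najnudel and Vir\'ag \cite{NV} found its analogue for all $\beta>0$, in the form of a Markov chain with a real parameter $h$. The points $x_j$ of a line receive independent gamma weights $\gamma_j$, of shape $\beta/2$ and mean $2$, and the next line is the set of solutions of
$$S(z):=\lim_{c\to\infty}\sum_{|x_j|\le c}\frac{\gamma_j}{x_j-z}=h.$$
Their main results, in Sections 6 and 8 of \cite{NV}, are these.
\begin{description}
\item[Convergence.] Started from $\Sine_\beta$, the chain is the bulk scaling limit of the Hermite $\beta$ corners process of Gorin and Shkolnikov \cite{GS}.
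\item[Invariance.] The law of $\Sine_\beta$ is preserved by the chain.
\item[Identification.] For $\beta=2$, the chain is Boutillier's process.
\end{description}
We prove all three in Theorem \ref{main}.

The difficulty is that the series $S$ converges only conditionally. The corners process has a transition of the same form, but its distant eigenvalues contribute a term of order one, which local convergence does not detect. In \cite{NV}, this term is controlled by variance bounds for the number of eigenvalues in intervals of all lengths, established in a separate article \cite{NV2}, and by a long continuity theorem for the transition. Invariance has its own proof, through circular ensembles and Verblunsky coefficients. Huang's extension to Wigner matrices \cite{Hua} also relies on \cite{NV2}, together with eigenvalue rigidity. Quantitative estimates are likewise behind the related limit theorems for ratios of characteristic polynomials \cite{NN,LP}.

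Here the distant eigenvalues are not estimated at all. Any finite subsequential limit of the weighted Stieltjes transforms has the form $S(z)+b+az$, for some real random variables $a$ and $b$. In the tridiagonal model, the transforms in two consecutive dimensions are related by a M\"obius map, which tends to
$$w\longmapsto \frac{1+h^2}{2h-w}.$$
This relation excludes infinite limits and forces $a=0$. Since $S(iy)\to i$ as $y\to\infty$, each limiting transform then has its value at $i\infty$ on the line $\Im w=1$. But the map above is a hyperbolic rotation about $h+i$, and its centre is the only point of that line whose next two iterates stay on the line. Hence $b=h$, which is all that the proof needs.

Several ingredients are borrowed. The chain, its state space and the monotonicity argument for level sets come from \cite{NV}. Lemmas \ref{transform} and \ref{continuity} rest on the classical representation of Herglotz functions. Aizenman and Warzel \cite{AW} applied this representation, integration by parts and the value at $i\infty$ to spectral scaling limits. The Schur recursion is viewed as a hyperbolic rotation by Valk\'o and Vir\'ag \cite{VV}, who later showed that the gamma weights are the spectral weights of the $\Sine_\beta$ operator \cite{VVPalm}. Bouchaud and Potters \cite{BP} discuss a related fixed-point argument for the Cauchy law of a resolvent entry. The step which appears to be new is the identification of $a$ and $b$ in Proposition \ref{key}.

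Apart from textbook facts, we quote the tridiagonal model \cite{DE}, and the construction of $\Sine_\beta$ as the limit of a single line \cite{VV}. The identification for $\beta=2$ is deduced from \cite{ANVM}, as it is in \cite{NV}. These results are stated where they are used. Nothing proved in \cite{NV} or \cite{NV2} is assumed.

Section 2 defines the Markov chain. Section 3 shows that the Stieltjes transform is continuous up to an affine function. Section 4 checks that $\Sine_\beta$ lies in the state space of the chain. Section 5 identifies the affine function, and Section 6 deduces the main theorem.

\section{Level sets of Stieltjes transforms}

We identify a locally finite set $L\subset\R$ with its counting measure, and use the topology of locally weak (vague) convergence. The points of $L$ are labelled in increasing order, with $x_{-1}<0\le x_0$. For $\gamma\in(0,\infty)^\Z$ and $z\in\C\setminus L$, let
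\begin{equation}\label{defS}
S_{L,\gamma}(z)=\lim_{c\to\infty}\sum_{|x_j|\le c}\frac{\gamma_j}{x_j-z}.
\end{equation}
If $L$ is finite, the weights which correspond to no point are ignored.

As in \cite{NV}, let $\mathcal L$ consist of the locally finite sets $L$, unbounded in both directions, such that for all $p,q\in\R$, as $x\to\infty$,
\begin{gather*}
\Card(L\cap[0,x])=O(x),\\
\Card(L\cap[0,x+p])-\Card(L\cap[-x+q,0])=O(x/\log^2x).
\end{gather*}
Let $\Gamma$ consist of the positive sequences for which $\sum_{j=0}^{m-1}\gamma_j$ and $\sum_{j=-m}^{-1}\gamma_j$ are both $2m+O(m/\log^2m)$.

\begin{lemma}\label{transform}
Let $L\in\mathcal L$, $\gamma\in\Gamma$ and $S=S_{L,\gamma}$.
\begin{enumerate}[(i)]
\item The limit \eqref{defS} exists for all $z\notin L$, we have $\Im S(i)=\sum_j\gamma_j/(1+x_j^2)$, and
\begin{equation}\label{herglotz}
S(z)=\Re S(i)+z\,\Im S(i)+(1+z^2)\sum_j\frac{\gamma_j}{(x_j-z)(1+x_j^2)}.
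\end{equation}
These formulas also hold for finite $L$ and arbitrary positive weights.
\item For $h\in\R$, the set $\mathcal D(L,\gamma,h):=S^{-1}(h)$ consists of one point in each interval $(x_j,x_{j+1})$, and it belongs to $\mathcal L$.
\item If $\Card(L\cap[-x,x])\sim x/\pi$, then $S(iy)\to i$ as $y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(x)=\sum_{|x_j|\le x}\gamma_j\operatorname{sgn}(x_j)$ and $B(x)=\sum_{|x_j|\le x}\gamma_j$. The assumptions give $A(x)=O(x/\log^2x)$ and $B(x)=O(x)$ at infinity. For $y>0$, integration by parts gives
\begin{equation}\label{parts}
S(iy)=\lim_{c\to\infty}\int_{[0,c]}\frac{x\,dA(x)+iy\,dB(x)}{x^2+y^2}
=\int_0^\infty\frac{(x^2-y^2)A(x)+2ixyB(x)}{(x^2+y^2)^2}\,dx,
\end{equation}
because the boundary term tends to zero and the last integral converges absolutely. In particular $S(i)$ exists. Summing the identity
$$\frac1{x-z}=\frac{x}{1+x^2}+\frac{z}{1+x^2}+\frac{1+z^2}{(x-z)(1+x^2)}$$
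against the weights proves (i).

We have $\Im S(z)=\Im z\,\sum_j\gamma_j/|x_j-z|^2$, so $S^{-1}(h)$ is real. On $(x_j,x_{j+1})$, every term of \eqref{defS} is strictly increasing. By \eqref{herglotz}, $S$ is continuous there and has poles at both ends, so it increases from $-\infty$ to $\infty$. This gives the interlacing. Interlacing changes the number of points in any bounded interval by at most one, and (ii) follows.

The real part of \eqref{parts} is bounded in modulus by $\int_0^\infty|A(x)|(x^2+y^2)^{-1}dx$, which tends to $0$ by dominated convergence. In case (iii) we have $B(x)\sim2x/\pi$, and $B(yt)/y\le C(1+t)$ for $y\ge1$. Hence
$$\Im S(iy)=\int_0^\infty\frac{2t}{(1+t^2)^2}\,\frac{B(yt)}{y}\,dt\longrightarrow\frac4\pi\int_0^\infty\frac{t^2\,dt}{(1+t^2)^2}=1,$$
as required.
\end{proof}

The map $\mathcal D$ is measurable, since its point in $(x_j,x_{j+1})$ is the infimum of the rationals $t$ in this interval with $S(t)>h$.

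Fix $\beta>0$. Let $\Pi$ be the law of an i.i.d.\ sequence $(\gamma_j)_{j\in\Z}$ whose terms are $4/\beta$ times gamma variables of parameter $\beta/2$. The law of the iterated logarithm gives $\Pi(\Gamma)=1$. The \emph{bead chain at level $h$} is the Markov chain on $\mathcal L$ defined by
\begin{equation}\label{chain}
X^{k+1}=\mathcal D(X^k,\gamma^k,h),\qquad k\ge0,
\end{equation}
where $X^0,\gamma^0,\gamma^1,\dots$ are independent and each $\gamma^k$ has law $\Pi$.

\section{Continuity up to an affine function}

Once the points and the weights converge, the limit of the Stieltjes transforms is determined by its value at $i$.

\begin{lemma}\label{continuity}
Let $L_n$ be finite sets converging to $L\in\mathcal L$, where $0\notin L$, and let $\gamma^{(n)}$ be positive sequences converging coordinatewise to $\gamma\in\Gamma$. Write $S_n=S_{L_n,\gamma^{(n)}}$ and $S=S_{L,\gamma}$. Suppose that $S_n(i)\to S(i)+b+ia$, with $a,b\in\R$.
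\begin{enumerate}[(i)]
\item For all $z\in\C\setminus L$, we have $S_n(z)\to S(z)+b+az$.
\item Suppose that $a=0$, and let $u_n\to u$ in $\R$ and $0\le v_n\to0$. Then the set $\{t\in\R:S_n(t)+v_nt=u_n\}$ converges to $\mathcal D(L,\gamma,u-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\notin L$, for each $j$ the point $x_{n,j}$ of $L_n$ exists for large $n$ and tends to $x_j$. So the series in \eqref{herglotz}, written for $S_n$, converges term by term to the series for $S$. Given $R>|z|$, choose $m$ with $x_{-m}<-R$ and $x_m>R$. For large $n$, the terms with $|j|\ge m$ have total modulus at most $\Im S_n(i)/(R-|z|)$. As $\Im S_n(i)$ is bounded and $R$ is arbitrary, the sums converge. This proves (i).

For (ii), fix $j$, and let $y_j$ be the solution of $S=u-b$ in $(x_j,x_{j+1})$. The function $f_n(t)=S_n(t)+v_nt-u_n$ increases strictly from $-\infty$ to $\infty$ on $(x_{n,j},x_{n,j+1})$, so it has a unique zero $y_{n,j}$ there. If $x_j<s<y_j<t<x_{j+1}$, then for large $n$ this interval contains $s$ and $t$, and $f_n(s)<0<f_n(t)$ by (i). Thus $y_{n,j}\to y_j$. Any compact set lies in $(x_{n,-m},x_{n,m})$ for some $m$ and all large $n$, so the zero sets converge.
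\end{proof}

\section{Point counting for the $\Sine_\beta$ process}

The Gaussian beta ensemble $\mathrm G\beta\mathrm E_m$ is the set of $m$ real points with joint density proportional to $e^{-\beta\sum_j\lambda_j^2/4}\prod_{j<l}|\lambda_j-\lambda_l|^\beta$. The $\Sine_\beta$ process, whose law we denote by $\Q_\beta$, is its bulk limit. (It is also the limit of the circular beta ensemble \cite{Nak,VVop}, but we do not use this.) We need the following facts from \cite[Theorem 1, Propositions 4 and 9, Remark 10 and Corollary 11]{VV}.
\begin{itemize}
\item If $m^{1/6}(2\sqrt m-|\mu_m|)\to\infty$, then $\sqrt{4m-\mu_m^2}\,(\mathrm G\beta\mathrm E_m-\mu_m)$ converges in law to $\Sine_\beta$.
\item The process $\Sine_\beta$ is simple and translation invariant, with intensity $1/2\pi$. In particular, it almost surely avoids $0$.
\item For $x>0$, its number of points in $[0,x]$ has the law of $\theta(\infty)/2\pi$, where
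$$d\theta=x\,\frac\beta4\,e^{-\beta t/4}\,dt+2\sin(\theta/2)\,d\mathcal B_t,\qquad\theta(0)=0,$$
and $\mathcal B$ is a standard Brownian motion. Moreover, $\lfloor\theta(t)/2\pi\rfloor$ is nondecreasing in $t$.
\end{itemize}
The next proof stops this diffusion at a logarithmic time, an idea taken from Kritchevski, Valk\'o and Vir\'ag \cite{KVV}. Much sharper bounds are known \cite{HP}.

\begin{lemma}\label{counting}
If $X$ has law $\Q_\beta$, then almost surely $\Card(X\cap[0,x])$ and $\Card(X\cap[-x,0])$ are both $x/2\pi+O(x^{3/4})$ as $x\to\infty$. In particular, $X$ belongs to $\mathcal L$ and satisfies the assumption of Lemma \ref{transform}(iii).
\end{lemma}

\begin{proof}
Let $x>1$ and $T=(4/\beta)\log x$. Then $\theta(T)=x-1+M$, where the stochastic integral $M$ satisfies $\E M^2\le4T$. Since $\E\,\theta(\infty)=x$ and $\theta(\infty)\ge\theta(T)-2\pi$,
$$\E|\theta(\infty)-x|=2\,\E(x-\theta(\infty))_+\le2\big(1+2\pi+2\sqrt T\big).$$
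Let $N(x)$ be either of the two counts; both have the law of $\theta(\infty)/2\pi$. The sum $\sum_{m\ge2}m^{-3/2}|N(m^2)-m^2/2\pi|$ has finite expectation, so its terms are almost surely bounded. This is the claim for $x=m^2$, and the monotonicity of $N$ extends it to all large $x$.
\end{proof}

\section{A M\"obius recursion for the Gaussian beta ensemble}

Let $(g_m,r_m)_{m\ge1}$ be mutually independent variables, where $g_m$ is centred Gaussian with variance $2/\beta$, and $r_m$ is $2/\beta$ times a gamma variable of parameter $m\beta/2$. Define tridiagonal matrices by
$$J_1=(g_1),\qquad J_{m+1}=\begin{pmatrix}g_{m+1}&\sqrt{r_m}\,e_1^{T}\\ \sqrt{r_m}\,e_1&J_m\end{pmatrix}.$$
By Dumitriu and Edelman \cite[Theorem 2.12]{DE}, the eigenvalues $\lambda_1<\dots<\lambda_m$ of $J_m$ form a $\mathrm G\beta\mathrm E_m$. Moreover, the squared first coordinates of the unit eigenvectors are independent of the eigenvalues, and have the Dirichlet law with all parameters $\beta/2$. Multiplying these coordinates by the independent variable $r_m$, we get
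\begin{equation}\label{weyl}
W_m(\zeta):=r_m\big[(J_m-\zeta)^{-1}\big]_{11}=\sum_{j=1}^m\frac{w_j}{\lambda_j-\zeta},
\end{equation}
where the $w_j$ are i.i.d., independent of the eigenvalues, and distributed as $2/\beta$ times a gamma variable of parameter $\beta/2$. The Schur complement formula gives the identity of rational functions
\begin{equation}\label{schur}
W_{m+1}(\zeta)\,\big(g_{m+1}-\zeta-W_m(\zeta)\big)=r_{m+1}.
\end{equation}

Now fix $\alpha\in(-2,2)$ and set
$$h=-\frac{\alpha}{\sqrt{4-\alpha^2}},\qquad c_n=\sqrt{n(4-\alpha^2)},\qquad\phi_n(\zeta)=c_n(\zeta-\alpha\sqrt n),\qquad v_n=\frac2{c_n^2}.$$
If $z=\phi_n(\zeta)$ and $g\in\R$, then
\begin{equation}\label{scaling}
\frac2{c_n}\sum_j\frac{w_j}{\lambda_j-\zeta}=\sum_j\frac{2w_j}{\phi_n(\lambda_j)-z},\qquad
\frac2{c_n}(g-\zeta)=2h+\frac{2g}{c_n}-v_nz.
\end{equation}
Let $\Q_{n,k}$ be the law of $\phi_n(\mathrm G\beta\mathrm E_{n+k})$. For fixed $k\ge0$ we have $\sqrt{4(n+k)-\alpha^2n}\sim c_n$, so $\Q_{n,k}\to\Q_\beta$ as $n\to\infty$.

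\begin{proposition}\label{key}
Fix $k\ge0$. Let $(X_n,\gamma)$ have law $\Q_{n,k}\otimes\Pi$, and let $(X,\gamma)$ have law $\Q_\beta\otimes\Pi$. Then, in law,
$$\big(X_n,\gamma,S_{X_n,\gamma}(i)\big)\longrightarrow\big(X,\gamma,S_{X,\gamma}(i)+h\big).$$
\end{proposition}

\begin{proof}
We treat all $k$ together, using the matrices above as a coupling. Let $X_n^k$ be the image by $\phi_n$ of the spectrum of $J_{n+k}$. Give its points the weights $2w_j$ from \eqref{weyl}, label them as in Section 2, and fill the unused labels with independent copies. Conditionally on $X_n^k$, the resulting sequence $\gamma^{n,k}$ has law $\Pi$, so the pair $(X_n^k,\gamma^{n,k})$ has law $\Q_{n,k}\otimes\Pi$. Let $S_n^k$ be its Stieltjes transform. By \eqref{schur} and \eqref{scaling},
\begin{equation}\label{recursion}
S_n^{k+1}(z)\,\big(u_n^k-v_nz-S_n^k(z)\big)=\kappa_n^k,
\end{equation}
where, in probability,
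$$u_n^k:=2h+\frac{2g_{n+k+1}}{c_n}\longrightarrow2h,\qquad
\kappa_n^k:=\frac{4r_{n+k+1}}{c_n^2}\longrightarrow\frac4{4-\alpha^2}=1+h^2.$$

\emph{Tightness.} The imaginary part of $S_n^{k+1}(i)$ is at least the contribution $\gamma_0/(1+x_0^2)$ of the first nonnegative point of $X_n^{k+1}$, taken as zero if there is no such point. This contribution converges in law to an almost surely positive variable. Hence $1/S_n^{k+1}(i)$ is tight, and by \eqref{recursion}, so is $S_n^k(i)$.

The families $\big(X_n^k,\gamma^{n,k},S_n^k(i),u_n^k,\kappa_n^k\big)_{k\ge0}$ are therefore tight in a countable product of Polish spaces. From any subsequence, extract a further one which converges in law. By Skorokhod's representation theorem we may assume that it converges almost surely. The identity \eqref{recursion} is a measurable condition on these variables, so it still holds. Each limiting pair $(X^k,\gamma^k)$ has law $\Q_\beta\otimes\Pi$. Let $S^k$ be its Stieltjes transform, and define real random variables $a_k,b_k$ by
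$$\lim_n S_n^k(i)=S^k(i)+b_k+ia_k.$$
It remains to show that $a_k=0$ and $b_k=h$ almost surely.

\emph{Identification.} Lemma \ref{continuity}(i) and \eqref{recursion} give, for all $y>0$,
$$\big(S^{k+1}(iy)+b_{k+1}+ia_{k+1}y\big)\,\big(2h-S^k(iy)-b_k-ia_ky\big)=1+h^2.$$
Let $y\to\infty$. By Lemmas \ref{counting} and \ref{transform}(iii), both transforms tend to $i$. So each factor tends to infinity if its coefficient $a$ is nonzero, and to a nonzero limit otherwise. As the product is constant, $a_k=a_{k+1}=0$ and
$$(b_{k+1}+i)(2h-b_k-i)=1+h^2.$$
Taking imaginary parts and then real parts, we obtain
$$b_k+b_{k+1}=2h,\qquad b_{k+1}^2=h^2\qquad(k\ge0).$$
Thus $b_1$ and $b_2$ belong to $\{h,-h\}$ and have sum $2h$, so both equal $h$. The first relation now gives $b_k=h$ for every $k\ge0$.
\end{proof}

\section{Convergence of the corners process and invariance of $\Sine_\beta$}

As in \cite[Section 8]{NV}, the Hermite $\beta$ corners process from dimension $n$ onwards is the following Markov chain. Its initial line is a $\mathrm G\beta\mathrm E_n$. Given a line $\{\lambda_1,\dots,\lambda_m\}$, the next one is the zero set of
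\begin{equation}\label{corners}
\zeta\longmapsto g-\zeta-\sum_{j=1}^m\frac{w_j}{\lambda_j-\zeta}.
\end{equation}
Here $g,w_1,\dots,w_m$ are fresh independent variables, $g$ is centred Gaussian with variance $2/\beta$, and the $w_j$ are distributed as in \eqref{weyl}. For $\beta=1,2,4$, the lines are the spectra of the successive minors of the GOE, GUE and GSE, as one sees by diagonalizing each minor inside the next. For general $\beta$, this is the process of \cite{GS} up to scaling; see \cite[Proposition 4.3.2]{For}. Let $\Xi_n^k$ be the image by $\phi_n$ of the line obtained after $k$ steps.

\begin{theorem}\label{main}
For every $\beta>0$, the law $\Q_\beta$ is carried by $\mathcal L$, and the following statements hold.
\begin{enumerate}[(i)]
\item For every $\alpha\in(-2,2)$, the process $(\Xi_n^k)_{k\ge0}$ converges in law, for the locally weak topology of measures on $\R\times\mathbb N_0$, to the bead chain \eqref{chain} with initial law $\Q_\beta$ and level $h=-\alpha/\sqrt{4-\alpha^2}$.
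\item The law $\Q_\beta$ is invariant for the bead chain at any level. More generally, if $(X,\gamma)$ has law $\Q_\beta\otimes\Pi$ and $H$ is an independent real random variable, then $\mathcal D(X,\gamma,H)$ has law $\Q_\beta$.
\item For $\beta=2$ and $h\in\R$, the bead chain with initial law $\Q_2$, with all its points divided by $2$, has the law of the lines $k\ge0$ of Boutillier's process with tilt $-h/\sqrt{1+h^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is contained in Lemma \ref{counting}.

(i) By \eqref{schur}, the zeros of $g_{m+1}-\zeta-W_m(\zeta)$ are the poles of $W_{m+1}$, that is, the eigenvalues of $J_{m+1}$. So the transition \eqref{corners} takes a $\mathrm G\beta\mathrm E_m$ to a $\mathrm G\beta\mathrm E_{m+1}$, and $\Xi_n^k$ has law $\Q_{n,k}$. By \eqref{scaling}, the rescaled chain can be constructed as
\begin{equation}\label{finitechain}
\Xi_n^{k+1}=\big\{t\in\R:\ S_{\Xi_n^k,\gamma^{n,k}}(t)+v_nt=u_n^k\big\}.
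\end{equation}
In this construction, $\Xi_n^0$ and all the $\gamma^{n,k}$ and $u_n^k$, $k\ge0$, are independent. Each $\gamma^{n,k}$ has law $\Pi$, and $u_n^k$ is distributed as $2h+2g/c_n$.

The pair $(\Xi_n^k,\gamma^{n,k})$ has law $\Q_{n,k}\otimes\Pi$, so Proposition \ref{key} applies to it. In particular, the families
$$\big(\Xi_n^k,\ \gamma^{n,k},\ S_{\Xi_n^k,\gamma^{n,k}}(i),\ u_n^k\big)_{k\ge0}$$
are tight. Take any subsequence which converges in law, and make the convergence almost sure by Skorokhod's theorem. By Proposition \ref{key}, the $k$-th component of the limit is of the form
$$\big(X^k,\ \gamma^k,\ S_{X^k,\gamma^k}(i)+h,\ 2h\big),$$
where $(X^k,\gamma^k)$ has law $\Q_\beta\otimes\Pi$. Apply Lemma \ref{continuity}(ii) to \eqref{finitechain}, with $a=0$, $b=h$ and $u=2h$. It gives $X^{k+1}=\mathcal D(X^k,\gamma^k,h)$ almost surely, for all $k$. The variables $X^0,\gamma^0,\gamma^1,\dots$ are independent, being limits of independent variables. Hence every subsequential limit is the bead chain, and (i) follows.

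(ii) In the limit just obtained, $X^1=\mathcal D(X^0,\gamma^0,h)$ has law $\Q_\beta$. Every real $h$ arises in this way, from $\alpha=-2h/\sqrt{1+h^2}$. For a random level, condition on $H$.

(iii) In our normalization, \cite[Theorem 1.3 and Corollary 1.4]{ANVM} state that the rescaled spectra $(\frac12\Xi_n^k)_{k\ge0}$ of the GUE minors converge in law to Boutillier's process with density $1/\pi$ and tilt $\alpha/2$. Take $\alpha=-2h/\sqrt{1+h^2}$ and compare with (i).
\end{proof}

\end{document}
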